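\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rate}{\Upsilon}
\newcommand{\brate}{\breve{\Upsilon}}
\newcommand{\bX}{\breve{X}}
\newcommand{\pre}{\preccurlyeq_A}
\newcommand{\npre}{\not\preccurlyeq_A}

\title{A Short Proof of the Comparison Theorem for\\ Stochastic Chemical Reaction Networks}
\author{Claude}
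\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
Stochastic Chemical Reaction Networks (SCRNs) describe molecule counts by continuous-time Markov chains whose rates are often unbounded. A theorem of Campos, Bruno, Fu, Del Vecchio and Williams gives pointwise conditions on the rates under which two such chains can be coupled with ordered paths. Its original proof uses uniformization, truncation and weak convergence. A shorter proof by Cappelletti, Cuniberti and Siri builds a chain on pairs of states and identifies its marginals by a lumpability theorem. We give a self-contained proof, under a page long, that needs none of these steps. Each chain is constructed on its own, by classical thinning, from the same planar Poisson processes. A chain can then jump alone only when its rate is the larger of the two, and the hypotheses say exactly that such jumps preserve the order. The argument also covers the known extensions to general relations, explosive chains and grouped reactions. A model of gene expression serves as an illustration.

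\section{Introduction}

\subsection{Overview}

An SCRN records how many molecules of each species are present as reactions fire at random times. Its distribution can rarely be computed, so it is valuable to know that it depends monotonically on a rate constant or on the initial state. The main theorem of Campos et al.\ \cite[Theorem 3.1]{Campos} provides this information. If the rates of two non-explosive chains satisfy two families of inequalities, then the chains have versions whose paths are ordered at all times. Comparisons of first passage times and stationary distributions follow \cite[Theorems 3.4 and 3.5]{Campos}.

It is easy to match individual jumps so that they respect the order. The work in the existing proofs lies in turning this matching into two processes with the prescribed laws when the rates are unbounded. We avoid that work by defining each chain without reference to the other, from a common source of randomness that requires no bound on the rates. The law of each chain is then read off from the probability that some rectangles contain no Poisson points, and the order is checked one jump at a time.

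Section \ref{sec:SCRN} describes the chains, Section \ref{sec:main} states the results and Section \ref{sec:examples} gives an example. The proofs are in Section \ref{sec:proofs}, with the whole proof of the main theorem in Section \ref{sec:proofmain}. Section \ref{sec:conclusion} concludes.

\subsection{Related work}

General criteria for comparing Markov processes were developed by Kamae et al.\ \cite{Kamae}, Massey \cite{Massey} and Leskel\"a \cite{Leskela}, among others. We do not use them. The closest work to ours is that of Cappelletti et al.\ \cite[Theorem 3.1]{CCS}, which contains the simplest earlier proof of the theorem of \cite{Campos} that we know of. It also extends the theorem to general binary relations and to chains that may explode. Remark \ref{rem:compare} compares the three proofs.

The tools used here are classical. Driving several processes by the same Poisson points is the graphical method of Harris \cite{Harris}. Obtaining a prescribed intensity by keeping the points under a graph is thinning, or Poisson embedding (see Lewis \& Shedler \cite{LewisShedler} and Br\'emaud \& Massouli\'e \cite{BremaudMassoulie}). It is an established way to represent an SCRN (see Laurence \& Robert \cite{LaurenceRobert}). Bezborodov \cite[Section 2.4]{Bezborodov} compares spatial birth-and-death processes by means of shared Poisson points, and Anderson \& Ma \cite{AndersonMa} use a related construction to simulate finitely many SCRNs together. Our pair of chains has the transition rates of the split coupling (see Anderson \& Koyama \cite{AndersonKoyama}), which Anderson \cite{Anderson} uses to prove order preservation for a class of unit-birth networks. Finally, our check of a single jump is the observation behind \cite[Lemma 5.1]{Campos}. Thus we do not claim a new coupling. Our contribution is a proof in which this classical construction replaces both the limiting argument of \cite{Campos} and the product-space argument of \cite{CCS}.

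\subsection{Notation and Terminology}

We write $\Z_+$ and $\R_+$ for the non-negative integers and reals. Inequalities between vectors are componentwise. The infimum of the empty set is $\infty$, as is an exponential random variable of rate $0$. A \textbf{planar Poisson process} is a random subset of $(0,\infty)^2$ whose numbers of points in disjoint Borel sets of finite area are independent Poisson variables, with means equal to the areas (see Kingman \cite[Chapter 2]{Kingman}). We call $t$ the \textbf{time} and $u$ the \textbf{height} of a point $(t,u)$.

\section{Stochastic Chemical Reaction Networks (SCRNs)}
\label{sec:SCRN}

Fix a non-empty state space $\X \subseteq \Z_+^d$ and distinct vectors $v_1,\dots,v_n \in \Z^d\setminus\{0\}$. A \textbf{system of rates} is a family $\rate=(\rate_1,\dots,\rate_n)$ of functions from $\X$ to $\R_+$ such that
\begin{equation}
\label{eq:stay}
\rate_j(x)>0 \quad\text{implies}\quad x+v_j\in\X .
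\end{equation}
In an SCRN, $x$ lists the molecule counts and $\rate_j(x)$ is the total propensity of the reactions with net effect $v_j$. No particular kinetics is assumed. The associated generator $Q$ has entries $Q_{x,x+v_j}=\rate_j(x)$ and $Q_{x,x}=-\sum_j\rate_j(x)$, and is zero elsewhere.

Consider a process $X$ with jump times $T_1,T_2,\dots$, put $T_0=0$, and let $Y_k$ be its value on $[T_k,T_{k+1})$. It is a \textbf{continuous-time Markov chain with generator $Q$} if the following holds for every $k\ge0$.
\begin{enumerate}
\item[(C)] Given $T_0,Y_0,\dots,T_k,Y_k$, with $T_k<\infty$ and $Y_k=x$, the pair $(T_{k+1}-T_k,\,Y_{k+1}-Y_k)$ is distributed as $(E_J,v_J)$, where the $E_j$ are independent exponential variables of rates $\rate_j(x)$ and $J$ is the index of the smallest.
\end{enumerate}
If all rates vanish at $x$, the chain remains there and all later jump times are $\infty$. This is the usual definition by jump chain and holding times (see Norris \cite[Theorem 2.3.3 and Section 2.6]{Norris}), and it is the description by clocks in \cite[Section 2]{Campos}. The \textbf{explosion time} is $\tau=\lim_k T_k$. Its law is determined by (C) and the initial state. We call $\rate$ \textbf{non-explosive} if $\tau=\infty$ almost surely from every initial state. Objects belonging to a second system of rates $\brate$ carry a breve.

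\section{Main Results}
\label{sec:main}

\subsection{Preorders in $\R^d$}

\begin{definition}
Given $A\in\R^{m\times d}$ and $x,y\in\R^d$, write $x\pre y$ if $A(y-x)\ge0$.
\end{definition}

In \cite{Campos} this is also written $y\in K_A+x$, where $K_A=\{z\in\R^d \mid Az\ge0\}$. The proof of the main theorem uses only the fact that the relation depends on $x$ and $y$ through $y-x$.

\subsection{Stochastic Comparison Theorems}

The following is \cite[Theorem 3.1]{Campos}. The assumption made there that $A$ has no zero row is not needed.

\begin{theorem}[Campos et al.]
\label{thm:main}
Let $\rate$ and $\brate$ be non-explosive systems of rates, and let $A\in\R^{m\times d}$. Assume that, for all $x,y\in\X$ with $x\pre y$ and all $1\le j\le n$,
\begin{align}
\brate_j(y)&\le\rate_j(x) \qquad\text{if } y+v_j\in\X \text{ and } x\npre y+v_j, \label{eq:cond1}\\
\brate_j(y)&\ge\rate_j(x) \qquad\text{if } x+v_j\in\X \text{ and } x+v_j\npre y. \label{eq:cond2}
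\end{align}
If $x^\circ,\breve{x}^\circ\in\X$ satisfy $x^\circ\pre\breve{x}^\circ$, then Markov chains $X$ and $\bX$ with generators $Q$ and $\breve{Q}$, started at $x^\circ$ and $\breve{x}^\circ$, can be defined on one probability space so that
\begin{equation}
\label{eq:order}
\PP\big[X(t)\pre\bX(t)\text{ for all }t\ge0\big]=1 .
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:proofmain}. Each direction $v_j$ is given a planar Poisson process, and a chain jumps by $v_j$ at those points whose height does not exceed its current rate in that direction.

\begin{remark}
\label{rem:compare}
The proof in \cite{Campos} thins a Poisson process of finite rate, and so applies directly only to bounded rates. The general case is reached through truncation, tightness in the Skorokhod space, a martingale problem and the Portmanteau theorem. The proof in \cite{CCS} defines a generator on $\X\times\X$ by a table of eight cases and verifies its marginal rates case by case. It then applies a lumpability theorem for possibly explosive chains, from the appendix of that paper, to identify the laws of the coordinates and the explosion time of the pair. Starting from the generator of the split coupling would shorten the table, but this identification would still be required. In the proof below there is no approximating sequence of chains and no generator on pairs. We never need to know that $(X,\bX)$ is Markov, and non-explosion is applied to each chain exactly as it is assumed.
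\end{remark}

Two known extensions follow from the same argument. Neither is needed for Theorem \ref{thm:main}. The first contains \cite[Theorem 3.1]{CCS}, where the conclusion of (iii) is required whenever $x+v_j$ and $y+v_j$ both lie in $\X$.

\begin{theorem}
\label{thm:relation}
Allow $\X\subseteq\Z^d$ and countably many vectors $v_j$. Let $\rate$ and $\brate$ be systems of rates, possibly explosive, with finite total rate at each state. Let $\rho\subseteq\X\times\X$ be such that, for all $(x,y)\in\rho$ and all $j$,
\begin{enumerate}
\item[(i)] $\rate_j(x)<\brate_j(y)$ implies $(x,y+v_j)\in\rho$;
\item[(ii)] $\rate_j(x)>\brate_j(y)$ implies $(x+v_j,y)\in\rho$;
\item[(iii)] $\min\{\rate_j(x),\brate_j(y)\}>0$ implies $(x+v_j,y+v_j)\in\rho$.
\end{enumerate}
Then the two chains, started from any pair in $\rho$, can be coupled so that almost surely $(X(t),\bX(t))\in\rho$ for all $0\le t<\min\{\tau,\breve{\tau}\}$.
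\end{theorem}

The second extension compares sums of rates and restates \cite[Theorem S.2]{Campos}. Lists of length one give \cite[Theorem 3.2]{Campos}. Grouping the indices according to the value of $Av_j$ gives \cite[Theorem 3.3]{Campos}.

\begin{theorem}
\label{thm:groups}
Let $\rate$ and $\brate$ be non-explosive systems of rates, and let $A\in\Z^{m\times d}$. Suppose that $\{1,\dots,n\}$ is partitioned into ordered lists $G^1,\dots,G^s$ such that the following hold for all $1\le i\le m$ and $1\le k\le s$.
\begin{enumerate}
\item[(i)] There are a sign $\eps^k_i\in\{-1,1\}$ and a possibly empty initial segment $G^k_i$ of $G^k$ such that $(Av_j)_i=\eps^k_i$ for $j\in G^k_i$, and $(Av_j)_i=0$ for $j\in G^k\setminus G^k_i$.
\item[(ii)] If $x,y\in\X$ satisfy $x\pre y$ and $(Ax)_i=(Ay)_i$, then
$\eps^k_i\sum_{j\in G^k_i}\big(\brate_j(y)-\rate_j(x)\big)\ge0$.
\end{enumerate}
Then the conclusion of Theorem \ref{thm:main} holds.
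\end{theorem}

\begin{remark}
\label{rem:all}
In Section \ref{sec:proofmain}, one realization of the Poisson processes determines a path for every system of rates and every initial state, and the comparison of paths is deterministic. Hence, outside a single null set, \emph{all} pairs that satisfy \eqref{eq:cond1}--\eqref{eq:cond2} and start in order remain in order until one of the two explodes. For general Markov chains, pairwise ordered couplings need not combine into a simultaneous one (see Dai Pra et al.\ \cite{DaiPra}).
\end{remark}

\section{Examples}
\label{sec:examples}

We illustrate Remark \ref{rem:all} with a network whose rates are unbounded.

\begin{example}\textbf{Gene expression.}
Let $x=(x_1,x_2)\in\Z_+^2$ count messenger RNA (M) and protein (P), subject to
\[
\emptyset\to\mathrm{M},\qquad \mathrm{M}\to\mathrm{M}+\mathrm{P},\qquad \mathrm{M}\to\emptyset,\qquad \mathrm{P}\to\emptyset .
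\]
Here $v_1=-v_3=(1,0)^T$, $v_2=-v_4=(0,1)^T$ and $\rate(x)=(\kappa_1,\kappa_2x_1,\kappa_3x_1,\kappa_4x_2)$, with positive constants $\kappa_j$. Let $A$ be the identity matrix. Let $\brate$ have constants $\breve{\kappa}_j\ge\kappa_j$ for $j=1,2$, and $\breve{\kappa}_j\le\kappa_j$ for $j=3,4$.

\textbf{Verification of the conditions of Theorem \ref{thm:main}.} Let $x\le y$. Condition \eqref{eq:cond1} applies only to $j=3$ with $x_1=y_1$ and to $j=4$ with $x_2=y_2$, where it follows from $\breve{\kappa}_j\le\kappa_j$. Condition \eqref{eq:cond2} applies only to $j=1,2$, and holds since $\breve{\kappa}_1\ge\kappa_1$ and $\breve{\kappa}_2y_1\ge\kappa_2x_1$. For non-explosion, run the construction of Section \ref{sec:proofmain} on a bounded time interval. There are finitely many jumps by $v_1$, so $X_1$ is bounded. There are therefore finitely many jumps by $v_2$, so $X_2$ is bounded. All four rates are then bounded along the path, which makes only finitely many jumps.

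This reasoning applies to all parameter values on the same event. Thus, almost surely, the entire path is a non-decreasing function of $(x^\circ,\kappa_1,\kappa_2)$ and a non-increasing function of $(\kappa_3,\kappa_4)$. The first time at which the protein count exceeds a given level has the opposite monotonicity.
\end{example}

\section{Proofs of the Main Results}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proofmain}

Let $\Pi_1,\dots,\Pi_n$ be independent planar Poisson processes. After discarding a null set, each has finitely many points in every bounded set, and all of their points have distinct times. Start $X$ at $x^\circ$ and let it move only by the following rule:
\begin{equation}
\label{eq:rule}
\text{at a point $(t,u)$ of $\Pi_j$, jump by $v_j$ if and only if } u\le\rate_j(X(t-)).
\end{equation}
To be precise, put
\[
W_j(r,x):=\inf\{w>0 \mid (r+w,u)\in\Pi_j\text{ for some }u\le\rate_j(x)\}.
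\]
Having entered $Y_k$ at time $T_k$, the path waits for the smallest of the times $W_j(T_k,Y_k)$ and then moves by the corresponding $v_j$. If all are infinite, it stays where it is. Heights are positive, so \eqref{eq:stay} keeps the path in $\X$.

\begin{lemma}
\label{lem:law}
The process $X$ is a continuous-time Markov chain with generator $Q$.
\end{lemma}

\begin{proof}
This is the lack of memory of the Poisson processes at time $T_k$, for which we include the usual argument. Fix $x\in\X$ and $w_1,\dots,w_n\ge0$. Let $H(r)$ be the event that $W_j(r,x)>w_j$ for all $j$, that is, that each $\Pi_j$ misses its rectangle $(r,r+w_j]\times(0,\rate_j(x)]$. For deterministic $r$, this event has probability $p:=\prod_j e^{-w_j\rate_j(x)}$ and is independent of the $\sigma$-algebra $\F_r$ generated by the points with time at most $r$.

Let $B\subseteq\{T_k<\infty,\ Y_k=x\}$ be an event determined by $T_0,Y_0,\dots,T_k,Y_k$. For integers $\ell\ge1$, round $T_k$ up to $R_\ell:=\lceil \ell T_k\rceil/\ell$. Rule \eqref{eq:rule} does not look ahead, so $B\cap\{R_\ell=r\}\in\F_r$. Summing over the countably many values $r$ gives $\PP[B\cap H(R_\ell)]=p\,\PP[B]$. The number of points in each rectangle is integer-valued and right-continuous in $r$. Letting $\ell\to\infty$, bounded convergence therefore gives $\PP[B\cap H(T_k)]=p\,\PP[B]$. So, given the past, the $W_j(T_k,Y_k)$ are independent exponential variables of rates $\rate_j(Y_k)$, which proves (C).
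\end{proof}

Construct $\bX$ from $\breve{x}^\circ$ and $\brate$ in the same way, \emph{using the same} $\Pi_1,\dots,\Pi_n$. By Lemma \ref{lem:law}, the two chains have the required laws. In particular, almost surely each makes finitely many jumps in every bounded time interval. Since they start in order, it suffices by induction to show that the order survives each time at which at least one of them jumps.

Such a time belongs to a single point $(t,u)$ of a single $\Pi_j$. Suppose that $x:=X(t-)\pre y:=\bX(t-)$.
\begin{itemize}
\item If both chains jump, then their difference is unchanged.
\item If only $\bX$ jumps, then $y+v_j\in\X$ and $\rate_j(x)<u\le\brate_j(y)$, so \eqref{eq:cond1} forces $x\pre y+v_j$.
\item If only $X$ jumps, then $x+v_j\in\X$ and $\brate_j(y)<u\le\rate_j(x)$, so \eqref{eq:cond2} forces $x+v_j\pre y$.
\end{itemize}
In each case $X(t)\pre\bX(t)$, and \eqref{eq:order} follows. \qed

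\subsection{Proof of Theorem \ref{thm:relation}}

Take independent planar Poisson processes $\Pi_j$, one for each $j$. The number of points up to time $t$ that rule \eqref{eq:rule} would accept in state $x$ has mean $t\sum_j\rate_j(x)<\infty$. As $\X$ is countable, almost surely these numbers are finite for all $x$ and $t$, and likewise for $\brate$. Hence there is always a smallest $W_j$, and \eqref{eq:rule} defines each chain up to its own explosion time. The proof of Lemma \ref{lem:law} does not use non-explosion, and it applies on taking all but finitely many $w_j$ to be zero.

If $t<\min\{\tau,\breve{\tau}\}$, there are finitely many jumps in $[0,t]$, so we can use the same induction. Its three cases keep the pair in $\rho$ by (iii), (i) and (ii), respectively. \qed

\subsection{Proof of Theorem \ref{thm:groups}}

Take independent planar Poisson processes $\Pi_1,\dots,\Pi_s$, one for each list. For $x\in\X$ and each $k$, place left-open, right-closed intervals $I_j(x)$ of lengths $\rate_j(x)$, $j\in G^k$, end to end, starting from $0$ and following the order of the list. (This stacking is taken from \cite[Section 5.3]{Campos}.) At a point $(t,u)$ of $\Pi_k$, let $X$ jump by $v_j$ if $j\in G^k$ and $u\in I_j(X(t-))$. Define $\bX$ likewise from $\brate$ and the same points. The proof of Lemma \ref{lem:law} applies with the rectangles $(r,r+w_j]\times I_j(x)$, because their areas are unchanged and those belonging to the same $\Pi_k$ are disjoint.

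For the induction, suppose that the chains are at $x\pre y$ just before a point $(t,u)$ of $\Pi_k$. Fix $i$, and put $a:=\sum_{j\in G^k_i}\rate_j(x)$ and $\breve{a}:=\sum_{j\in G^k_i}\brate_j(y)$. By (i), the non-negative integer $(A(y-x))_i$ changes at time $t$ by
\[
\eps^k_i\big(\one_{\{u\le\breve{a}\}}-\one_{\{u\le a\}}\big).
\]
This change is at least $-1$, and by (ii) it is non-negative when $(A(y-x))_i=0$. Thus every component of $A(\bX(t)-X(t))$ is non-negative. \qed

\section{Conclusion}
\label{sec:conclusion}

The comparison theorem of Campos et al.\ reduces to two facts. Thinning planar Poisson processes produces a chain with any prescribed rates, bounded or not. Two chains thinned from the same points can jump separately only in the ways that the hypotheses declare safe. The same two facts give the extension of Cappelletti et al.\ and the versions for grouped reactions, in each case with an explicit coupling.

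\begin{thebibliography}{99}

\bibitem{Anderson}
D.~F. Anderson. Noise tradeoffs, stationary information flow, and structural balance in unit-birth networks. arXiv:2605.15401, 2026.

\bibitem{AndersonKoyama}
D.~F. Anderson and M. Koyama. An asymptotic relationship between coupling methods for stochastically modeled population processes. arXiv:1403.3127, 2014.

\bibitem{AndersonMa}
D.~F. Anderson and J. Ma. A general-purpose multi-path stacked coupling for stochastic reaction networks. arXiv:2608.22627, 2026.

\bibitem{Bezborodov}
V. Bezborodov. Markov birth-and-death dynamics of populations. arXiv:1502.06783, 2015.

\bibitem{BremaudMassoulie}
P. Br\'emaud and L. Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.}, 24:1563--1588, 1996.

\bibitem{Campos}
F.~A. Campos, S. Bruno, Y. Fu, D. Del Vecchio and R.~J. Williams. Comparison theorems for stochastic chemical reaction networks. \emph{Bull. Math. Biol.}, 85(5):39, 2023. arXiv:2302.03091.

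\bibitem{CCS}
D. Cappelletti, G. Cuniberti and P. Siri. Computable sufficient conditions for comparing stochastic reaction networks with mass-action or monotone kinetics. arXiv:2604.00756, version of September 2026.

\bibitem{DaiPra}
P. Dai Pra, P.-Y. Louis and I. Minelli. Realizable monotonicity for continuous-time Markov processes. \emph{Stochastic Process. Appl.}, 120:959--982, 2010.

\bibitem{Harris}
T.~E. Harris. Additive set-valued Markov processes and graphical methods. \emph{Ann. Probab.}, 6:355--378, 1978.

\bibitem{Kamae}
T. Kamae, U. Krengel and G.~L. O'Brien. Stochastic inequalities on partially ordered spaces. \emph{Ann. Probab.}, 5:899--912, 1977.

\bibitem{Kingman}
J.~F.~C. Kingman. \emph{Poisson Processes}. Oxford University Press, 1993.

\bibitem{LaurenceRobert}
L. Laurence and P. Robert. Scaling methods for stochastic chemical reaction networks. arXiv:2310.01949, 2023.

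\bibitem{Leskela}
L. Leskel\"a. Stochastic relations of random variables and processes. \emph{J. Theoret. Probab.}, 23:523--546, 2010.

\bibitem{LewisShedler}
P.~A.~W. Lewis and G.~S. Shedler. Simulation of nonhomogeneous Poisson processes by thinning. \emph{Naval Res. Logist. Quart.}, 26:403--413, 1979.

\bibitem{Massey}
W.~A. Massey. Stochastic orderings for Markov processes on partially ordered spaces. \emph{Math. Oper. Res.}, 12:350--367, 1987.

\bibitem{Norris}
J.~R. Norris. \emph{Markov Chains}. Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
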